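\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\title{On the isomorphism between the Morse and the Floer complex\\
of a cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abbondandolo and Schwarz: the Floer
complex of a fiberwise convex Hamiltonian on $T^*M$ is isomorphic, together
with its action filtration, to the Morse complex of the dual Lagrangian action
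functional. Periodic orbits and orbits with fixed ends are treated together,
with integer coefficients. The first ingredient is an elementary $L^\infty$
estimate, valid for every bounded almost complex structure. The second is a
realization of the Morse complex by finite smooth singular chains, thanks to
which the Floer equation is never coupled with a gradient flow.
\end{abstract}

\section*{Introduction}

Let $M$ be a closed connected oriented Riemannian manifold of dimension $n$,
and let $\tau:T^*M\to M$ be its cotangent bundle, with the forms
$\theta=p\,dq$ and $\omega=d\theta$. We consider a smooth Lagrangian $L$ on
$\T\times TM$, where $\T=\R/\Z$, and its Legendre transform
\[
H(t,q,p)=\max_{v\in T_qM}\bigl(p[v]-L(t,q,v)\bigr).
\]
As in \cite{as06}, we require that for some positive constants $\ell_i,h_i$:
\begin{description}
\item[(L1)] $\nabla_{vv}L\ge \ell_0 I$;
\item[(L2)] $|\nabla_{vv}L|\le\ell_1$, \ $|\nabla_{qv}L|\le\ell_1(1+|v|)$, \
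$|\nabla_{qq}L|\le\ell_1(1+|v|^2)$;
\item[(H1)] $dH[p\,\partial_p]-H\ge h_0|p|^2-h_1$;
\item[(H2)] $|\nabla_qH|\le h_2(1+|p|^2)$, \ $|\nabla_pH|\le h_2(1+|p|)$.
\end{description}
We study either the 1-periodic orbits (the $\Lambda$ case) or the orbits going
in unit time from $T^*_{q_0}M$ to $T^*_{q_1}M$ (the $\Omega$ case), and we
assume that all of them are non-degenerate. They are the critical points of
each of the functionals
\[
\A(x)=\int x^*(\theta-H\,dt),\qquad
\E(\gamma)=\int_0^1L(t,\gamma,\gamma')\,dt .
\]
Thus they generate both the Floer complex $CF_*(H)$ of $\A$ and the Morse
complex $CM_*(\E)$ of $\E$.

That the Floer homology of $T^*M$ is the homology of the loop space was shown
by Viterbo \cite{vit96} with generating functions, by Salamon and Weber
\cite{sw06} with the heat flow, and by Abouzaid \cite{abo15} with finite
dimensional approximations. Abbondandolo and Schwarz \cite[Theorem 3.1]{as06}
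proved the following finer statement, whose precise form is Theorem
\ref{main} below.

\begin{thm*}
There is an isomorphism of chain complexes $\Theta:CM_*(\E)\to CF_*(H)$ which
is triangular with respect to the action and has diagonal entries $\pm1$.
\end{thm*}

Their map counts Floer half-cylinders whose boundary lies over an unstable
manifold of $\E$. A homotopy inverse, defined by a non-Lagrangian boundary value
problem, is constructed in \cite{as15}.

The statement in \cite{as06} later needed two amendments, and we include both.
First, $\E$ is smooth on $W^{1,2}$ curves only if $L$ is fiberwise quadratic,
so in general its gradient has to be replaced by a smooth pseudo-gradient
\cite{as09}. Second, in the $\Lambda$ case the signs in the Floer complex have
to be twisted when $w_2(M)$ does not vanish on 2-tori, as was first noticed by
Kragh (see \cite{as14}).

\medskip

The purpose of this paper is to simplify the proof in \cite{as06,as14}, which
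is the simplest one known to us. We obtain $\Theta$ as a composition
\[
CM_*(\E)\stackrel{\iota}{\longrightarrow}R_*
\stackrel{\Phi}{\longrightarrow}CF_*(H),
\]
where $R_*$ consists of smooth singular chains of curves in general position.
The map $\Phi$ counts half-cylinders over a simplex, and involves no Morse
theory. The map $\iota$ is topological. It sends a critical point $q$ to a
small simplex at $q$ plus a chain of lower action. The lower chain cannot
contribute to the diagonal of $\Theta$, so nothing has to be known about it
except that it exists. This removes the following parts of the earlier proof.
\begin{itemize}
\item The boundary data are smooth, and the domain has no corners. We need no
fractional Sobolev spaces and no Fredholm theory with rough coefficients. The
index comes from the Riemann--Roch formula, with no Fourier computations.
\item There are no moduli spaces mixing flow lines with Floer trajectories,
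hence no compactness or gluing theory for them. On the Morse side we use the
Thom isomorphism instead.
\item Transversality is obtained by moving simplices. The almost complex
structure is never changed, so no invariance theorem for the Floer complex is
needed.
\item The $L^\infty$ estimate follows from an ordinary differential inequality,
with no Calder\'on--Zygmund estimate. It holds for every bounded almost complex
structure, whereas \cite{as06} requires closeness to the Levi-Civita one.
\end{itemize}

The central idea remains that of \cite{as06}: the inequality
$\A\le\E\circ\tau$ bounds the energy of half-cylinders, gives triangularity,
and makes the stationary solution regular. The slice estimates which open our
$L^\infty$ argument also come from there. Finite dimensional families of loops
serve as boundary data in \cite{abo15} and in work of Bro\'ci\'c and Cant
\cite{bc23}. Our orientation lines follow Seidel \cite{sei08} and Abouzaid
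\cite{abo15}. Isoperimetric inequalities are used to confine Floer trajectories
in \cite{gm18}, and the decay argument is a variant of Morrey's Dirichlet
growth method. The decomposition into stable manifolds goes back to Thom, and
the smoothing of singular chains to Eilenberg.

No lemma of \cite{as06} is assumed. We quote the general analysis of the Floer
equation, stated as (F1)--(F3) in Section \ref{seq}, and the facts on $\E$
stated in Section \ref{slag}. One further linear fact is quoted in Proposition
\ref{signs}, and serves only to compare sign conventions.

\section{The Floer complex}

\subsection{Hamiltonian orbits and their index}

Put $I=\T$ in the $\Lambda$ case and $I=[0,1]$ in the $\Omega$ case. A
\emph{curve} is a map $\gamma:I\to M$, with $\gamma(0)=q_0$ and
$\gamma(1)=q_1$ in the $\Omega$ case. We write $\alpha=\theta-H\,dt$, we define
$X_H$ by $\omega(X_H,\cdot)=-dH$, and we denote by $\cP(H)$ the set of orbits
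under study. Non-degeneracy means that the linearized flow along each
$x\in\cP(H)$ has no non-zero solution which is 1-periodic ($\Lambda$ case) or
vertical at both ends ($\Omega$ case).

Trivialize $x^*TT^*M$ symplectically, in such a way that the vertical subbundle
becomes $\lambda_0=(0)\times\R^n$. The linearized flow becomes a symplectic
path $\Gamma$. The index $\mu(x)$ is the Conley--Zehnder index of $\Gamma$ in
the $\Lambda$ case, and the relative Maslov index of
$(\Gamma\lambda_0,\lambda_0)$ minus $n/2$ in the $\Omega$ case. With
$J_0(q,p)=(p,-q)$, the path $e^{tJ_0}$ has index $n$ in the first case and $0$
in the second.

We give $T^*M$ the metric induced by the Levi-Civita connection. Then $|p|$ is
1-Lipschitz, $|\theta|\le|p|$, and (H2) gives
\begin{equation}\label{XH}
|X_H|\le C(1+|p|^2).
\end{equation}
We fix a smooth $\omega$-compatible almost complex structure $J=J(t,x)$ with
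$\|J\|_\infty<\infty$. The norm defined by $|\zeta|_J^2=\omega(\zeta,J\zeta)$
is then uniformly equivalent to $|\zeta|$.

\subsection{The Floer equation}\label{seq}

We use two domains, $Z=\R\times I$ and $Z^+$. In the $\Lambda$ case
$Z^+=[0,+\infty[\times\T$. In the $\Omega$ case $Z^+$ is a half-strip with
rounded corners: a closed convex subset of $[0,+\infty[\times[0,1]$ with smooth
boundary, containing $[1,+\infty[\times[0,1]$ and
$\{0\}\times[\frac14,\frac34]$. In both cases $Z^+$ is invariant under positive
translations in $s$, and $t$ runs once, monotonically, through $I$ along
$\partial Z^+$. On either domain we consider the problem
\begin{gather}
\partial_su=J(t,u)\bigl(\partial_tu-X_H(t,u)\bigr),\label{floer}\\
\tau u(s,t)=\gamma(t)\quad\text{at all boundary points }(s,t),\label{bc}
\end{gather}
where $\gamma$ is a smooth curve. On $Z$, condition (\ref{bc}) does not depend
on $\gamma$. Every smooth map $u$ satisfies
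\begin{equation}\label{stokes}
d(u^*\alpha)=-\omega(\partial_tu-X_H,\partial_su)\,ds\wedge dt,
\end{equation}
and for a solution the right-hand side is $-|\partial_su|_J^2\,ds\wedge dt$.
The integral of $|\partial_su|_J^2$ is the \emph{energy} of $u$.

Let $\M(x,y)$ be the set of solutions on $Z$ which tend to $x$ as
$s\to-\infty$ and to $y$ as $s\to+\infty$. Let $\M^+(\gamma,x)$ be the set of
solutions on $Z^+$ which tend to $x$. We denote by $D_u$ the linearization of
(\ref{floer}), as an operator from $W^{1,4}$ sections of $u^*TT^*M$ which are
vertical on the boundary to $L^4$ sections. After the choice of a connection,
$D_u$ is defined for every smooth map $u$ converging exponentially to orbits.
A unitary trivialization which preserves the vertical subbundle turns $D_u$
into a \emph{model operator} $\partial_s-J_0\partial_t-S(s,t)$, with boundary
values in $\lambda_0$ and non-degenerate asymptotics.

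A \emph{smooth $k$-simplex} is a family of curves $\sigma(\lambda)$,
$\lambda\in\Delta^k$, such that $\sigma(\lambda)(t)$ is smooth in
$(\lambda,t)$. We set
\[
\M^+(\sigma,x)=\{(\lambda,u)\mid\lambda\in\Delta^k,\ u\in\M^+(\sigma(\lambda),x)\}.
\]
The linearization of this problem is the same differential operator, applied to
the pairs $(\delta\lambda,\zeta)$ such that
$d\tau[\zeta]=d\sigma(\lambda)[\delta\lambda](t)$ on $\partial Z^+$. It extends
$D_u$ by $k$ dimensions.

We shall use the following standard facts about the Floer equation in an exact
symplectic manifold, with smooth fixed or moving Lagrangian boundary
conditions. See \cite{fh93,ms04,rs95,sal99,sch95} and
\cite[Sections 8, 11, 12]{sei08}.
\begin{description}
\item[(F1)] The operators $D_u$ and the model operators are Fredholm. On $Z$,
their index is the index $\mu$ at $-\infty$ minus the index $\mu$ at
$+\infty$. When two ends are glued, Fredholm indices add, and there is a
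continuous and associative product $\#$ of orientations of determinant lines.
Elements of the above moduli spaces, and of the kernels of their
linearizations, are smooth and converge exponentially.
\item[(F2)] Suppose that $\gamma_j\to\gamma$ in $C^\infty$, and that the maps
$u_j\in\M^+(\gamma_j,x)$ have bounded energy and take values in a fixed compact
set. Then a subsequence converges to a broken solution, made of
$u\in\M^+(\gamma,x_0)$ and of non-stationary $v_i\in\M(x_{i-1},x_i)$,
$1\le i\le l$, with $x_l=x$. If $l=0$, the convergence holds in $W^{1,4}$.
There are no bubbles, because $\omega=d\theta$ and $\theta$ vanishes on the
fibers.
\item[(F3)] Suppose that $(\lambda,u)\in\M^+(\sigma,y)$ has invertible
linearization, with $\lambda$ interior to $\Delta^k$, and that $v\in\M(y,x)$
has $D_v$ surjective of index one. Then exactly one end of $\M^+(\sigma,x)$
converges to $(u,v)$. For orientations compatible with $\#$, the boundary sign
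of this end is the product of the signs of $(\lambda,u)$ and $v$, times a sign
depending only on $k$.
\end{description}
The analogues of (F2) and (F3) hold on $Z$.

\subsection{Index and orientations}

\begin{lem}\label{index}
If $u:Z^+\to T^*M$ tends to $x$, then $D_u$ has index $-\mu(x)$.
\end{lem}

\begin{proof}
By additivity, the Fredholm index plus the asymptotic index $\mu$ is the same
number for all model operators on $Z^+$. We compute it when $S$ is the identity
matrix. Conformally, $Z^+$ is a disc minus an interior point ($\Lambda$ case)
or minus a boundary point ($\Omega$ case). The substitution $\zeta=e^sh$ turns
the model operator into $\bar\partial$ on this disc, acting on $\C^n$-valued
functions with boundary values in $\lambda_0$ which vanish at the puncture. By
Riemann--Roch its index is $n-2n$, respectively $n-n$. Since $\mu=n$,
respectively $\mu=0$, the number in question is zero.
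\end{proof}

The maps $u:Z^+\to T^*M$ tending to $x$, with no boundary condition, form a
contractible space: translation in $s$ retracts it onto the stationary map
$u(s,t)=x(t)$. So one choice of an orientation $o_x$ orients $\det D_u$ for all
these maps. Together with the orientation of $\Delta^k$, it orients the
determinant of the linearization at every point of $\M^+(\sigma,x)$.

For $v\in\M(x,y)$ we define an orientation $o_v$ of $\det D_v$ by
\begin{equation}\label{ori}
o_x\,\#\,o_v=o_y .
\end{equation}
By associativity, all these orientations are compatible with gluing.

The rest of this subsection compares (\ref{ori}) with the conventions of
\cite{as06,as14}. There one fixes a coherent system of orientations $o(S,S')$
for the model operators on $Z$ with asymptotics $S,S'$. One also fixes a
unitary trivialization $\Psi_x$ along each orbit, preserving the oriented
vertical subbundle. To orient $D_v$, one extends $\Psi_x$ and $\Psi_y$ to a
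unitary trivialization $\Psi_v$, which in the $\Omega$ case must preserve the
vertical subbundle.

In the $\Lambda$ case, the twisted complex of \cite{as14} has an additional
sign $\delta(v)$. The vertical-preserving continuation of $\Psi_x$ along $v$
differs from $\Psi_y$ by a loop in $SO(n)$, and $\delta(v)=1$ exactly when this
loop lifts to a loop in $\mathrm{Spin}(n)$. If $w_2(M)$ vanishes on 2-tori, the
$\Psi_x$ can be chosen so that $\delta\equiv1$ \cite[Section 2]{as14}.

\begin{prop}\label{signs}
For a suitable choice of the $o_x$, formula (\ref{ori}) gives the signs of
\cite{as06} in the $\Omega$ case, and the twisted signs of \cite{as14} in the
$\Lambda$ case.
\end{prop}

\begin{proof}
The model operators on $Z^+$ with given asymptotics $S$ form a convex set.
Orient them arbitrarily for one $S_0$, and put $o(S)=o(S_0)\#o(S_0,S)$. Then
$o(S)\#o(S,S')=o(S')$. Let $S_x$ be the asymptotics defined by $\Psi_x$, and
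let $o_x$ correspond to $o(S_x)$ under $\Psi_x$. By translation, the same
correspondence holds along every map tending to $x$, in every
vertical-preserving trivialization ending at $\Psi_x$.

Now glue $o_x$ to the orientation of $D_v$ used in \cite{as06}. The result
corresponds to $o(S_y)$ in the trivialization obtained by gluing $\Psi_x$ to
$\Psi_v$. In the $\Omega$ case this trivialization is vertical-preserving, so
the result is $o_y$. In the $\Lambda$ case it differs from a
vertical-preserving one by a map $Z^+\to U(n)$ which is the identity at
infinity and restricts to a loop in $SO(n)$ on the boundary. Conjugation by
such a map preserves the orientation of the model operators exactly when that
loop lifts to a loop in $\mathrm{Spin}(n)$ \cite[Proposition 1.2]{as14}. So the
result is $\delta(v)\,o_y$.
\end{proof}

\subsection{$L^\infty$ estimates}

Let $I_s$ be the slice of the domain on which the first coordinate equals $s$.

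\begin{thm}\label{bound}
For every $K>0$ there is $C>0$ with the following property. Let $u=(q,p)$ be a
smooth solution of (\ref{floer}), (\ref{bc}) on $Z$ or on $Z^+$, with
$|\gamma'|\le K$. If $u$ has energy at most $K$, and
$\int_{I_s}u^*\alpha\le K$ for every $s$, then $|p|\le C$ everywhere.
\end{thm}

\begin{proof}
Positive constants independent of $u$ are denoted by $C$ or $c$. Let $Q$ be the
part of the domain where $j\le s\le j+3$, for an integer $j$, with $j\ge0$ on
$Z^+$. The horizontal slices of $Q$ have length at least $2$, and the vertical
ones at least $1/2$. Let $f(t)$ be the maximum of $|p|$ on the horizontal slice
of $Q$ at height $t$.

\medskip
\noindent{\sc Claim 1.} The integrals $\int f^2\,dt$, $\int_Q|du|^2$ and
$\int_Q|p|^8$ are bounded by $C$.

\medskip
Since $\theta(X_H)=dH[p\,\partial_p]$, equation (\ref{floer}) and (H1) give
\[
\theta(\partial_tu)-H\ \ge\ h_0|p|^2-h_1-C|p||\partial_su|\ \ge\
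\tfrac12h_0|p|^2-C(1+|\partial_su|^2).
\]
Integrating over $Q$ we get $\int_Q|p|^2\le C$. Moreover
$f(t)\le\int(|p|+|\partial_su|)\,ds$, the integral being taken over the slice.
Hence $\int f^2\,dt\le C$.

Let $g(s)$ be the maximum of $|p|$ on $I_s\subset Q$. By (\ref{floer}) and
(\ref{XH}) we have $|\partial_tu|\le C(1+|p|^2+|\partial_su|)$, so
\[
g(s)\le\int_{I_s}\bigl(2|p|+|\partial_tu|\bigr)\,dt
\le C\Bigl(1+\int_{I_s}|\partial_su|\,dt\Bigr).
\]
Hence $\int g^2\,ds\le C$. From $|p|^4\le f(t)^2g(s)^2$ we obtain
$\int_Q|p|^4\le C$, and then $\int_Q|du|^2\le C$. So $|p|$ is bounded in
$W^{1,2}(Q)$, and therefore in $L^8(Q)$.

\medskip
Fix a point $z_0$ of the domain. It has a neighborhood, contained in some $Q$,
which can be identified with
\[
D=\{w\in\C\mid |w|\le1,\ \mathrm{Im}\,w\ge-\delta\},\qquad\delta\ge0,
\]
by a diffeomorphism which is bi-Lipschitz uniformly in $z_0$. Here $z_0$
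corresponds to $0$, and boundary points of the domain correspond to the
straight part of $\partial D$, which may be empty. For $r\ge0$ put
\[
D_r=D\cap\{|w|\le e^{-r}\},\qquad a(r)=\int_{D_r}|du|^2,\qquad b(r)=-a'(r).
\]
Let $\ell(r)$ be the length of $u$ along the circular part of $\partial D_r$,
and let $P(r)$ be the mean value of $|p|$ on the upper semicircle of radius
$e^{-r}$. By Claim 1 and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\int_0^\infty b\,dr\le C,\qquad \ell^2\le2\pi b,\qquad |P'|\le\sqrt b .
\end{equation}
The $L^2$ bound on $p$ gives $P(r_0)\le C$ for some $r_0\in[0,1]$. Therefore
\begin{equation}\label{P}
P(r)\le C\sqrt{1+r}.
\end{equation}

\noindent{\sc Claim 2.} We have $a(r)\le C\sqrt{1+r}\;b(r)+Ce^{-r/2}$.

\medskip
If $\ell(r)\ge1$, this is clear from (\ref{cs}). Assume that $\ell(r)\le1$, so
that $|p|\le P(r)+1$ on the circular part of $\partial D_r$. Equation
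(\ref{floer}) and (\ref{XH}) imply
$|du|^2\le C\,\omega(\partial_tu,\partial_su)+C(1+|p|^4)$. By Stokes' theorem
and the $L^8$ bound,
\[
a(r)\le C\Bigl|\int_{\partial D_r}u^*\theta\Bigr|+Ce^{-r}.
\]
Embed $M$ in $\R^N$, and regard $p$ as a vector $\tilde p\in\R^N$ by extending
it by zero on the normal space. Then $u^*\theta=\tilde p\cdot dq$ and
$|d\tilde p|\le C(1+|p|)|du|$. If $\tilde p_*$ is the value of $\tilde p$ at
one point of the circular part, then
\[
\int_{\partial D_r}u^*\theta=\int_{\partial D_r}(\tilde p-\tilde p_*)\cdot dq .
\]
On the circular part $|\tilde p-\tilde p_*|\le C(1+P)\ell$. By (\ref{cs}) and
(\ref{P}), this part contributes at most $C(1+P)\ell^2\le C\sqrt{1+r}\,b$.

On the straight part $dq=\gamma'(t)\,dt$ and
$|\tilde p-\tilde p_*|\le C(f(t)+P+1)$. There $t$ varies monotonically in an
interval of length at most $Ce^{-r}$. By Claim 1 and (\ref{P}), this part
contributes at most $Ce^{-r/2}$.

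\medskip
\noindent{\sc Conclusion.} By Claim 2, the function $y=a+e^{-r/2}$ satisfies
$y\le-C\sqrt{1+r}\,y'$. Hence $a(r)\le Ce^{-c\sqrt r}$, and by (\ref{cs})
\[
|p(z_0)|=\lim_{r\to\infty}P(r)\le P(0)+\sum_{i\ge0}\int_i^{i+1}\sqrt b\,dr
\le C+\sum_{i\ge0}\sqrt{a(i)}\le C.\qedhere
\]
\end{proof}

\subsection{The boundary operator}

By (H1), every orbit has $\A(x)\ge-h_1$. Theorem \ref{bound}, applied to
stationary solutions, shows that the orbits with $\A(x)\le a$ lie in a compact
set. Being non-degenerate, they are finite in number. By (\ref{stokes}) the
action decreases strictly along non-stationary solutions on $Z$, so Theorem
\ref{bound} also confines each $\M(x,y)$ to a compact set.

From now on $J$ is assumed to be \emph{regular}: $D_v$ is surjective for every
$v$ in every $\M(x,y)$. Let $CF_k(H)$ be the free Abelian group on the orbits
of index $k$. The signed count
\[
\partial x=\sum_{\mu(y)=\mu(x)-1}\#\bigl(\M(x,y)/\R\bigr)\,y
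\]
defines the Floer complex. The orbits with $\A<a$ span a finitely generated
subcomplex $CF^a_*$.

\section{The Morse complex}

\subsection{The Lagrangian action functional}\label{slag}

Let $\X$ be the Hilbert manifold of $W^{1,2}$ curves. The functional $\E$ is
bounded below on $\X$, and its differential is locally Lipschitz and Gateaux
differentiable \cite[Proposition 3.1]{as09}. The Legendre transform is a
bijection $q\mapsto x_q$ from the critical points of $\E$ onto $\cP(H)$, with
$\tau x_q=q$. The form $d^2\E(q)$ has finite Morse index $m(q)$, and
\begin{equation}\label{dui}
\A(x_q)=\E(q),\qquad \mu(x_q)=m(q).
\end{equation}
The first identity is immediate from the definition of $H$. The second is
Duistermaat's index theorem \cite{dui76}; see also \cite{rs95,web02}.

We fix a \emph{Morse--Smale pseudo-gradient} $Y$. This is a smooth, forward
complete vector field on $\X$ with the following properties:
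\begin{itemize}
\item $d\E[Y]<0$ away from the critical points, and every sequence along which
$\E$ is bounded and $d\E[Y]\to0$ has a convergent subsequence;
\item each critical point $q$ is a hyperbolic zero of $Y$, with
$\dim W^u(q)=m(q)$;
\item $W^u(q)$ is transverse to $W^s(q')$ whenever $m(q)-m(q')\le1$.
\end{itemize}
Such fields exist by \cite{as09}. When $\E$ is smooth, the negative gradient
for any Morse--Smale metric uniformly equivalent to the $W^{1,2}$ metric is one
of them. Every forward orbit converges to a critical point, and the stable and
unstable manifolds are embedded \cite{am06}.

We orient each $W^u(q)$, which co-orients $W^s(q)$. The group $CM_k(\E)$ is
freely generated by the critical points of index $k$. The coefficient of $q'$
in $\partial q$ is the signed number of flow lines from $q$ to $q'$, that is,
the intersection number of $W^s(q')$ with a small sphere around $q$ in
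$W^u(q)$. Sign conventions depending only on the degree play no role, since
they are absorbed by changing the signs of generators. We write $CM^a_*$ for
the subcomplex spanned by the critical points with $\E<a$.

\subsection{The filtration by stable manifolds}

For $a\le+\infty$ we set
\[
U_k=\bigcup_{m(q)\le k}W^s(q),\qquad U_k^a=U_k\cap\{\E<a\},\qquad
U_{-1}=\emptyset .
\]

\begin{lem}\label{cell}
The sets $U_k$ are open. The group $H_j(U^a_k,U^a_{k-1})$ vanishes for
$j\ne k$, and the intersection numbers with the stable manifolds identify
$H_k(U_k^a,U^a_{k-1})$ with $CM^a_k$.
\end{lem}

\begin{proof}
Assume inductively that $U_{k-1}$ is open, and let $m(q)=k$. Fix a small box
around the hyperbolic zero $q$. An orbit starting near $q$ either converges to
$q$, or leaves the box near the compact sphere in which the local unstable
manifold meets the boundary of the box. By transversality, this sphere lies in
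$U_{k-1}$. So the invariant set $W^s(q)\cup U_{k-1}$ contains a neighborhood of
$q$, and is therefore open.

It follows that $U_k$ is open, and that $U_k^a\setminus U^a_{k-1}$ is a closed
co-oriented submanifold of $U_k^a$ of codimension $k$. Its components are the
sets $W^s(q)\cap\{\E<a\}$ with $m(q)=k$ and $\E(q)<a$. They are weakly
contractible, because the flow carries any compact subset into a small stable
disc. Excision to a tubular neighborhood and the Thom isomorphism conclude the
proof.
\end{proof}

If $z$ is a singular $k$-chain in $U_k$ with boundary in $U_{k-1}$, we denote
its class by $[z]\in CM_k(\E)$. A small disc in $W^u(q)$ represents $q$. So, by
the definition of the Morse boundary,
\begin{equation}\label{conn}
[\partial z]=\partial[z].
\end{equation}
By Lemma \ref{cell} and induction on $j$, we have $H_k(U_j^a)=0$ for $j<k$. The
exact sequence of the pair $(U_k^a,U_{k-1}^a)$ then shows:
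\begin{equation}\label{bounds}
\text{a $k$-cycle $z$ in $U^a_k$ with $[z]=0$ is a boundary in $U^a_k$.}
\end{equation}

\subsection{Small simplices at the critical points}

Embed $M$ in $\R^N$, and let $\Pi$ be the nearest point projection onto $M$.
Then $\X$ lies in the affine Hilbert space $\cH$ of $\R^N$-valued $W^{1,2}$
functions with the same boundary conditions. Composition with $\Pi$ retracts a
neighborhood of $\X$ onto $\X$. Let $\cH_0$ be the vector space underlying
$\cH$.

\begin{lem}\label{disc}
Let $q$ be a critical point of index $k$, with $\E(q)=c$. There is a smooth
$k$-simplex $d$, mapping the barycenter $\lambda_*$ to $q$, such that:
\begin{enumerate}
\item[(i)] $\E\circ d<c$ away from $\lambda_*$, and $\E\circ d$ has a
non-degenerate maximum at $\lambda_*$;
\item[(ii)] $d$ lies in $U_k$, its boundary lies in $U^c_{k-1}$, and
$[d]=\pm q$.
\end{enumerate}
\end{lem}

\begin{proof}
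By density, $d^2\E(q)$ is negative definite on a $k$-dimensional space $V$ of
smooth vector fields in $T_q\X$. Let $A$ be an affine embedding of $\Delta^k$
into $V$ with $A\lambda_*=0$, and put $d(\lambda)=\Pi(q+A\lambda)$. If $A$ is
small, then (i) holds and $d$ lies in the open set $W^s(q)\cup U_{k-1}$. Since
$\E\ge c$ on $W^s(q)$, the simplex meets $W^s(q)$ only at $\lambda_*$.

It remains to check that this intersection is transverse. Work in a chart
centered at $q$. Every $\xi\in T_qW^s(q)$ is tangent to a path $h\xi+O(h^2)$ in
$W^s(q)$. As $d\E$ is Lipschitz and vanishes at $q$, we get
$\E(h\xi)\ge c-O(|h|^3)$. Hence $d^2\E(q)[\xi,\xi]\ge0$, and
$V\cap T_qW^s(q)=(0)$.
\end{proof}

\section{The isomorphism between the two complexes}

\begin{thm}\label{main}
Assume (L1), (L2), (H1), (H2), and that all orbits are non-degenerate. Let $J$
be bounded and regular, and let $Y$ be a Morse--Smale pseudo-gradient. Then, in
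the $\Lambda$ and in the $\Omega$ case, there is an isomorphism of chain
complexes $\Theta:CM_*(\E)\to CF_*(H)$ of the form
\begin{equation}\label{tri}
\Theta q=\pm x_q+\sum_{\substack{\mu(x)=m(q)\\ \A(x)<\E(q)}}n(q,x)\,x .
\end{equation}
It maps $CM^a_*$ isomorphically onto $CF^a_*$ for every $a$, and it respects
the splitting of both complexes by the homotopy classes of curves.
\end{thm}

The almost complex structures admitted in \cite{as06} are bounded. So, by
Proposition \ref{signs}, this theorem contains \cite[Theorem 3.1]{as06} in its
amended form.

\subsection{The action estimate}

\begin{lem}\label{action}
Let $u:Z^+\to T^*M$ be a smooth map which satisfies (\ref{bc}) and converges to
$x\in\cP(H)$ exponentially, together with its first derivatives. Then
\[
\int_{Z^+}\omega(\partial_tu-X_H,\partial_su)\,ds\,dt\ \le\ \E(\gamma)-\A(x).
\]
\end{lem}

\begin{proof}
Orient $\partial Z^+$ by increasing $t$. By (\ref{stokes}), the left-hand side
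equals $\int_{\partial Z^+}u^*\alpha-\A(x)$. Along $\partial Z^+$, the
definition of $H$ gives
\begin{equation}\label{fenchel}
u^*\alpha=\bigl(p[\gamma'(t)]-H\bigr)\,dt\le L(t,\gamma,\gamma')\,dt .\qedhere
\end{equation}
\end{proof}

In particular, the energy of $u\in\M^+(\gamma,x)$ is at most
$\E(\gamma)-\A(x)$. Hence
\begin{equation}\label{mono}
\M^+(\gamma,x)\ne\emptyset\quad\Longrightarrow\quad\A(x)\le\E(\gamma),
\end{equation}
and equality forces $u$ to be stationary and $\gamma=\tau x$. Stokes' theorem
on the part of $Z^+$ to the left of $I_s$, together with (\ref{fenchel}), gives
\[
\int_{I_s}u^*\alpha\le\int_0^1|L(t,\gamma,\gamma')|\,dt .
\]
So Theorem \ref{bound} applies uniformly when $\gamma$ is bounded in $C^1$.
Therefore \emph{the conclusion of (F2) holds whenever $\gamma_j\to\gamma$ in
$C^\infty$}.

\begin{lem}\label{stat}
Let $d$ be as in Lemma \ref{disc}. The linearization at the stationary solution
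$(\lambda_*,x_q)\in\M^+(d,x_q)$ is invertible.
\end{lem}

\begin{proof}
Its index is $m(q)-\mu(x_q)=0$, by Lemma \ref{index} and (\ref{dui}). Let
$(\delta\lambda,\zeta)$ be in its kernel. Then $d\tau[\zeta]=\xi(t)$ on
$\partial Z^+$, where $\xi\in V$ is the derivative of $d$ in the direction
$\delta\lambda$.

Write $x_q=(q,p)$, and let $\zeta^h,\zeta^v$ be the horizontal and vertical
components of $\zeta$. Define $u_\epsilon$ by parallel transport of
$p+\epsilon\zeta^v$ along the geodesic from $q$ to $\exp_q(\epsilon\zeta^h)$.
This map satisfies (\ref{bc}) for $\gamma=\exp_q(\epsilon\xi)$. Since $\zeta$
solves the linearized equation,
\[
\partial_su_\epsilon=\epsilon\,\partial_s\zeta+O(\epsilon^2),\qquad
\partial_tu_\epsilon-X_H=-\epsilon J\partial_s\zeta+O(\epsilon^2),
\]
with errors decaying exponentially in $s$. Apply Lemma \ref{action} to
$u_\epsilon$, divide by $\epsilon^2$, and let $\epsilon\to0$. We obtain
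\[
\int_{Z^+}|\partial_s\zeta|_J^2\,ds\,dt\le\tfrac12\,d^2\E(q)[\xi,\xi].
\]
As $d^2\E(q)$ is negative definite on $V$, both $\xi$ and $\partial_s\zeta$
vanish. So $\delta\lambda=0$, and $\zeta=0$ because it decays.
\end{proof}

\subsection{Transversality}

We call a smooth simplex $\sigma$ \emph{transverse} if the linearization is
surjective at every $(\lambda,u)\in\M^+(\sigma,x)$ with $\lambda$ interior, for
every $x\in\cP(H)$. We call it \emph{regular} if it and all its faces are
transverse. The regular simplices span a subcomplex $R_*$ of the singular
complex of $\X$.

Fix a separable Hilbert space $\Xi$ which embeds continuously into
$C^\infty(I,\R^N)$ and is a dense subspace of $\cH_0$. For instance, one can
take Fourier series, or sine series in the $\Omega$ case, with exponential
weights.

\begin{lem}\label{sard}
Let $F:\Delta^k\to\cH$ be smooth in $(\lambda,t)$, with values close to $\X$.
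Let $\beta:\Delta^k\to\R$ be smooth, and positive in the interior. Then
$\Pi(F+\beta\xi)$ is transverse for a residual set of small $\xi\in\Xi$.
\end{lem}

\begin{proof}
By the Sard--Smale theorem, it suffices to show that the linearization is
surjective when $\xi$ is also allowed to vary. Its range contains the range of
$D_u$, so it is closed. Let $w$ annihilate it. Then $w$ is a smooth solution of
the formal adjoint equation of $D_u$. Green's formula gives
\[
\int_{\partial Z^+}\langle B\zeta,w\rangle=0,
\]
where the invertible endomorphism $B$ is the symbol of $D_u$ in the normal
direction. This holds for every compactly supported smooth $\zeta$ such that
$d\tau[\zeta]=\delta\gamma(t)$ on $\partial Z^+$, with $\delta\gamma$ induced
by a variation of $\xi$.

These fields $\delta\gamma$ are uniformly dense among the smooth variations of
$\gamma$. The values $t\in\,]\frac14,\frac34[$ are taken on $\partial Z^+$ only
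along the segment $\{0\}\times\,]\frac14,\frac34[$. So the identity holds for
every $\zeta$ whose boundary values are supported in this segment, and $w$
vanishes there. Extended by zero across the segment, $w$ still solves an
equation of Cauchy--Riemann type. By unique continuation \cite{fhs95}, $w=0$.
\end{proof}

\begin{lem}\label{fill}
Let $O\subset\X$ be open. A regular cycle which is a boundary in $O$ is the
boundary of a regular chain in $O$.
\end{lem}

\begin{proof}
Let $b$ be a singular chain in $O$ with regular boundary. Consider the finitely
many simplices of $b$, together with all their faces. By induction on the
dimension, we replace each such $\sigma$ by a regular simplex $\sigma'$,
uniformly as close to $\sigma$ as we wish, in a way which commutes with taking
faces. Regular simplices are left unchanged. The resulting chain $b'$ then lies
in $O$, and $\partial b'=(\partial b)'=\partial b$.

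Suppose that $\sigma$ is not regular, and that its proper faces have been
replaced within distance $\eta$. The new faces are smooth and agree where they
meet, so they extend to a map $F_1:\Delta^k\to\cH$ which is smooth in
$(\lambda,t)$. Near $\partial\Delta^k$, this map is $2\eta$-close to $\sigma$.
Let $F_2$ be a smooth $\eta$-approximation of $\sigma$, obtained from a
partition of unity on $\Delta^k$ and the density of smooth functions in $\cH$.
Joining $F_1$ to $F_2$ by a cut-off function, we get a smooth map $F$ which is
$2\eta$-close to $\sigma$ and has the prescribed faces.

Put $\sigma'=\Pi(F+\beta\xi)$, where $\beta$ vanishes exactly on
$\partial\Delta^k$ and $\xi$ is given by Lemma \ref{sard}. This simplex is
regular, and it tends to $\sigma$ as $\eta$ and $\xi$ tend to zero.
\end{proof}

\subsection{The chain map on regular simplices}

\begin{prop}\label{phi}
There is a chain map $\Phi:R_*\to CF_*(H)$, given on a regular $k$-simplex by
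\[
\Phi\sigma=\epsilon_k\sum_{\mu(x)=k}\#\M^+(\sigma,x)\;x,
\]
for suitable signs $\epsilon_k$. It maps chains in $\{\E<a\}$ into $CF^a_*$,
and it preserves homotopy classes of curves.
\end{prop}

\begin{proof}
By Lemma \ref{index}, the part of $\M^+(\sigma,x)$ lying over an open face of
dimension $k'$ is an oriented manifold of dimension $k'-\mu(x)$. Consider a
broken limit $(u,v_1,\dots,v_l)$ of a sequence in $\M^+(\sigma,x)$, with $u$
over such a face and asymptotic to $x_0$. The regularity of $\sigma$ and of $J$
gives $k'\ge\mu(x_0)\ge\mu(x)+l$, so
\[
(k-k')+l\le k-\mu(x).
\]
If $\mu(x)=k$, it follows that $\M^+(\sigma,x)$ is a finite set. By
(\ref{mono}), it is non-empty only if $\A(x)\le\max\E\circ\sigma$. This leaves
finitely many $x$, and it gives the assertion about the filtration. Each
solution projects to a homotopy from $\sigma(\lambda)$ to $\tau x$.

If $\mu(x)=k-1$, then $\M^+(\sigma,x)$ is a one-dimensional manifold. Its
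boundary consists of the solutions over the faces of codimension one. By (F2)
and (F3), its ends correspond to the broken solutions with $k'=k$ and $l=1$.
The signed count of boundary points and ends is zero. So, before the signs
$\epsilon_k$ are inserted, we have $\partial\Phi\sigma=\pm\Phi\partial\sigma$,
with a sign depending only on $k$. The $\epsilon_k$ are chosen inductively to
remove this sign.
\end{proof}

For a critical value $c$, let $c^+$ be the next critical value, or $+\infty$ if
there is none.

\begin{prop}\label{diag}
Let $q$ be a critical point of index $k$, with $\E(q)=c$. There is a regular
$k$-simplex $d_q$ in $U_k^{c^+}$, in the component of $q$ and with boundary in
$U^c_{k-1}$, such that
\[
[d_q]=\pm q,\qquad \Phi d_q\in\pm x_q+CF^c_k .
\]
\end{prop}

\begin{proof}
Let $d$ be as in Lemma \ref{disc}, and put $d^\xi=\Pi(d+\xi)$. Applying Lemma
\ref{sard} to each face, with $\beta=1$, we find arbitrarily small $\xi$ for
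which $d^\xi$ is regular. For small $\xi$, the simplex $d_q=d^\xi$ has all the
stated properties, except possibly the last. Since $\E<c^+$ on $d^\xi$, by
(\ref{mono}) it remains to examine the finitely many orbits $y$ with $\A(y)=c$.

Let $\xi_j\to0$ and $(\lambda_j,u_j)\in\M^+(d^{\xi_j},y)$. A subsequence
converges to a broken solution, whose first piece lies in
$\M^+(d(\lambda),x_0)$ for some $\lambda$ and $x_0$. Then
\[
c\ge\E(d(\lambda))\ge\A(x_0)\ge\A(y)=c,
\]
so equality holds throughout. This means that $\lambda=\lambda_*$, that there
is no breaking, that $y=x_q$, and that the limit is the stationary solution.

Hence, for small $\xi$, the set $\M^+(d^\xi,y)$ is empty if $y\ne x_q$, and
$\M^+(d^\xi,x_q)$ is concentrated near the stationary solution. By Lemma
\ref{stat} and the implicit function theorem, the latter set is a single point.
\end{proof}

\subsection{The isomorphism}

We can now prove Theorem \ref{main}. By induction on $k$, we attach to each
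critical point $q$ of index $k$ and value $c$ a regular chain
\[
\iota(q)=\pm d_q+b_q
\]
in the component of $q$, such that
\begin{equation}\label{ind}
b_q\text{ lies in }U^c_{k-1},\qquad[\iota(q)]=q,\qquad
\partial\iota(q)=\iota(\partial q).
\end{equation}
In particular, $\iota(q)$ lies in $U_k^{c^+}$. The sign is the one for which
$[\pm d_q]=q$. For $k=0$ we take $b_q=0$.

Let $k\ge1$. The critical points appearing in $\partial q$ have values below
$c$, so $\iota(\partial q)$ lies in $U^c_{k-1}$. Therefore
\[
z=\iota(\partial q)-\partial(\pm d_q)
\]
is a regular $(k-1)$-cycle in the open set $U^c_{k-1}$. By (\ref{conn}) and the
inductive hypothesis, $[z]=\partial q-\partial q=0$. By (\ref{bounds}) and
Lemma \ref{fill}, we have $z=\partial b_q$ for some regular chain $b_q$ in
$U^c_{k-1}$. Since $z$ lies in the component of $q$, we may discard the
simplices of $b_q$ which lie in other components. This gives (\ref{ind}).

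Set $\Theta=\Phi\circ\iota$. It is a chain map, and it preserves homotopy
classes. By Propositions \ref{phi} and \ref{diag},
\[
\Theta q=\pm\Phi d_q+\Phi b_q\in\pm x_q+CF^c_k,
\]
which is (\ref{tri}). For every real $a$, the restriction
$CM^a_*\to CF^a_*$ is thus given by a finite triangular matrix with diagonal
entries $\pm1$, and is invertible over $\Z$. These subcomplexes exhaust the two
complexes, so $\Theta$ is an isomorphism. \qed

\end{document}
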